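\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}
\sloppy

\title{Fano threefolds with canonical singularities and degree at least 54}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to isomorphism the Fano threefolds $X$ with canonical, not necessarily Gorenstein, singularities and $(-K_X)^3\geqslant 54$. There are $95$ individual threefolds and four one-parameter families.
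\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fano threefold.\footnote{In this paper Fano threefolds have canonical singularities. They need not be Gorenstein or $\QQ$-factorial, and their Picard number is arbitrary.} Its degree $\deg X:=(-K_X)^3$ has a sharp upper bound, due to Prokhorov in the Gorenstein case and to Jiang, Zhang and Zou, building on \cite{JLL}, in general:

\begin{theorem}[see \cite{Pr1}, \cite{JZZ}]
One has $\deg X\leqslant 72$, with equality only for $\PP(1,1,1,3)$ and $\PP(1,1,4,6)$.
\end{theorem}

Karzhemanov continued the Gorenstein classification:

\begin{theorem}[see \cite{Ka1}]
If $X$ is Gorenstein and $64<\deg X<72$, then $X$ is one of two threefolds $X_{70}$, $X_{66}$, of degrees $70$ and $66$.
\end{theorem}

The main theorem of \cite{Ka2} treats Gorenstein threefolds of degree $64$. Without the Gorenstein assumption, a terminal modification of any $X$ with $\deg X>64$ has a birational contraction onto a Fano threefold of Picard number one \cite[Remark 1.2]{JZZ}. Non-Gorenstein $\QQ$-factorial $X$ of Picard number one have degree at most $200/3$ \cite{Li}. Toric Fano threefolds were enumerated by computer in \cite{KS} and \cite{Kas}.

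Our purpose is to remove the Gorenstein assumption from the main theorem of \cite{Ka2}, to extend it to all degrees $\geqslant 54$, and to find the isomorphism classes. Two constructions are needed to state the answer.

\begin{example}\label{ex:V}
Let $(a,b)$ be one of the pairs
\begin{equation}\label{eq:order}
(4,6),\ (3,5),\ (3,4),\ (2,4),\ (2,3),\ (1,3),\ (0,2),\ (1,2),\ (1,1),\ (0,1),
\end{equation}
and put $q:=2+a+b$. For $a>0$ let $V_{a,b}:=\PP(1,1,a,b)$, with coordinates $x_0,x_1,y,z$. Let $V_{0,b}$ be the anticanonical model of $\PP(\OO\oplus\OO(b,2))$ over $\PP^1\times\PP^1$. We use affine coordinates $t,y,z$, where $x_0=t$, $x_1=1$. The sections of $-mK_{V_{a,b}}$ are $\Phi\cdot(\partial_t\wedge\partial_y\wedge\partial_z)^m$, where $\Phi$ is a combination of monomials $t^ky^iz^j$ with $k+ai+bj\leqslant qm$, and with $i+2j\leqslant 4m$ if $a=0$.
\end{example}

\begin{example}\label{ex:cond}
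Each condition below says that the section $\Phi$ is regular along an exceptional divisor, or along two of them. We use the same symbol for the condition and for the divisor.
\begin{itemize}
\item $D_{\alpha\beta}$: all monomials of $\Phi$ satisfy $\alpha i+\beta j\leqslant(1+\alpha+\beta)m$. On $V_{2,4}$, $D'_{11}$ is $D_{11}$ in the coordinates $t,y,z-y^2$.
\item $E_{\gamma\alpha\beta}$: all monomials satisfy $\gamma k+\alpha i+\beta j\geqslant(\gamma+\alpha+\beta-1)m$. We get $E'_{111}$ from $E_{111}$ by exchanging $x_0$ and $x_1$.
\item $\Theta_n$: $\Phi$ is a $\CC(t)$-combination of products $g^cy^iz^j$ with $(6-n)c+2i+3j\leqslant(6-n)m$. Here $g=z^2-y^3$ on $V_{4,6}$, $g=z^2-\ell y^3$ on $V_{3,5}$ and $V_{2,4}$, and $g=\ell z^2-y^3$ on $V_{3,4}$. The binary form $\ell\ne0$ makes $g$ homogeneous of degree $q$.
\item $\Gamma$: $\Phi\in(t,g)^m$, where $g(y,z)$ is specified below.
\item $C$: $\Phi\in\big((g)+(t,y,z)^3\big)^m$, where $g=z^2-Q(t,y)$ and $Q$ is a quadratic form.
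\end{itemize}
For a set $\mathcal C$ of conditions, let $V_{a,b}(\mathcal C)$ be the $\operatorname{Proj}$ of the ring of sections satisfying them. This is the anticanonical model of a blowup of $V_{a,b}$. For instance, $V_{4,6}(\Gamma)$ and $V_{3,5}(\Gamma)$ are the hypersurfaces $x_0w=g$ in $\PP(1,1,4,6,11)$ and $\PP(1,1,3,5,9)$.
\end{example}

Here is our main result.

\begin{theorem}\label{thm:main}
The Fano threefolds with canonical singularities and degree at least $54$ are $\PP^1\times\PP^2$, the quadrics of ranks $3,4,5$ in $\PP^4$, and the threefolds $V_{a,b}(\mathcal C)$ listed below with their degrees. In the first two tables, $\mathcal C$ is the union of the labels of the row and the column.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|llll}
V_{4,6}&\emptyset&\Theta_1&\Theta_2&\Theta_3\\\hline
\emptyset&72&70&64&54\\
E_{111}&64&62&56\\
E_{112}&58\frac12&56\frac12\\
E_{111},E_{112}&58&56\\
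E_{111},E'_{111}&56&54\\
E_{122}&56&54\\
E_{112},E_{122}&54\\
\Gamma&60\frac12{}^{*}&60^{*}&56^{*}\\
\Gamma,E_{111}&58\frac12{}^{(2)}&58^{(2)}&54^{(2)}\\
\Gamma,E_{111},E_{112}&54\frac12{}^{(2)}&54^{(2)}
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|llll}
V_{3,5}&\emptyset&D_{11}&D_{23}&\Theta_1\\\hline
\emptyset&66\frac23&66\frac12&66&62\frac12\\
E_{111}&58\frac23&58\frac12&58&54\frac12{}^{(2)}\\
E_{101}&58\frac23&&58\frac12\\
E_{101},E_{111}&54\frac23&&54\frac12\\
\Gamma&54^{*},\ 54^{(5)}
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
V_{3,4}&(\emptyset)\ 60\frac34;\ (D_{01})\ 60\frac23;\ (D_{12})\ 60\frac12;\ (D_{23})\ 60;\ (\Theta_1)\ 56\frac23;\\
&(E_{110})\ 55;\ (E_{110},D_{23})\ 54\frac23\\\hline
V_{2,4}&(\emptyset)\ 64;\ (D_{11})\ 62;\ (D_{23})\ 60;\ (D_{11},D'_{11})\ 60;\ (D_{10})\ 56;\\
&(E_{111})\ 56;\ (\Theta_1)\ 55^{(2)};\ (E_{101})\ 54\frac12;\\
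&(D_{10},D'_{11})\ 54;\ (D_{11},E_{111})\ 54;\ (D_{11},E_{101})\ 54\\\hline
V_{2,3}&(\emptyset)\ 57\frac16;\ (D_{01})\ 57;\ (D_{11})\ 56\frac23;\ (D_{12})\ 56\frac12;\\
&(D_{01},D_{11})\ 56\frac12;\ (D_{12},D_{11})\ 56;\ (D_{23})\ 54\\\hline
V_{1,3}&(\emptyset)\ 72;\ (E_{111})\ 64;\ (E_{112})\ 58\frac12;\ (E_{111},E_{112})\ 58;\ (E_{101})\ 58;\\
&(E_{111},E'_{111})\ 56;\ (E_{101},E_{111})\ 54;\ (C)\ 54^{(3)}\\\hline
V_{0,2}&(\emptyset)\ 64;\ (E_{101})\ 54\\\hline
V_{1,2}&(\emptyset)\ 62\frac12;\ (D_{01})\ 62;\ (E_{110})\ 56;\ (E_{111})\ 54\frac12;\ (D_{01},E_{111})\ 54\\\hline
V_{1,1}&(\emptyset)\ 64;\ (D_{01})\ 56;\ (D_{11})\ 54\\\hline
V_{0,1}&(\emptyset)\ 56
\end{array}
\]
A star marks a family: $g=z^2-y^3-uy-v$, and two members are isomorphic if and only if the plane cubics $g=0$ are. A superscript $(n)$ marks $n$ threefolds:
\begin{itemize}
\item on $V_{4,6}$, $g=z^2-y^3-\lambda y^2$ in the row $\Gamma,E_{111}$ and $g=z^2+\lambda yz-y^3$ in the last row, with $\lambda\in\{0,1\}$;
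\item on $V_{3,5}$, $\ell\in\{x_0,x_1\}$ for $\Theta_1$, and $z^2-g\in\{y^2+1,y^2,y,1,0\}$ for $\Gamma$;
\item on $V_{2,4}$, $\ell\in\{x_0x_1,x_0^2\}$; on $V_{1,3}$, $Q\in\{ty,y^2,0\}$.
\end{itemize}
There are no other isomorphisms. Thus there are $95$ individual threefolds and four families.
\end{theorem}

The proof of existence also gives

\begin{corollary}\label{cor:elephant}
If $\deg X\geqslant54$, then a general member of $|-K_X|$ is a $\mathrm{K3}$ surface with at worst Du Val singularities.
\end{corollary}

\begin{remark}
We have $X_{70}=V_{4,6}(\Theta_1)$ and $X_{66}=V_{3,5}(D_{23})$. There are exactly six threefolds of degree $64$. Five of them appear in \cite{Ka2}: $\PP^3$, the cones $V_{0,2}$ and $V_{1,3}(E_{111})$ over $\PP^1\times\PP^1$ and $\FF_1$, and the projections $V_{4,6}(E_{111})$ and $V_{4,6}(\Theta_2)$. The sixth, $\PP(1,1,2,4)$, has to be added to the list given there.
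\end{remark}

As in \cite{Pr1}, \cite{Ka2} and \cite{JZZ}, we first contract a terminal modification of $X$ to a Mori fiber space. Sections~\ref{sec:aux}--\ref{sec:point} show that, with four exceptions, one can reach some $V_{a,b}$ in this way. Sections~\ref{sec:lead}--\ref{sec:U} determine which divisors were contracted, by counting leading terms of anticanonical sections. Section~\ref{sec:end} settles existence and isomorphisms. Many of our estimates are sharp at $54$, and we make no claim about smaller degrees.

\section{Notation and conventions}

We work over $\CC$ and freely use the minimal model theory of \cite{KM} and \cite{BCHM}.

\begin{itemize}
\item Mori fiber spaces are terminal and $\QQ$-factorial. Those over a point are called \emph{$\QQ$-Fano threefolds}.
\item A prime divisor $E$ over a variety is identified with its valuation, and $a(E,\cdot)$ is its discrepancy. In particular $a(E,X)=0$ if $E$ lies on $X$.
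\item $R_m(X):=H^0(X,-mK_X)$. Its elements are viewed as rational anti-pluricanonical forms, so they make sense on every birational model.
\item Multiplicities and discrepancies of a $\QQ$-linear system refer to its general member. Birational transforms are denoted by the same letter.
\item $\sigma$ is the minimal section of $\FF_n$, and $u_+:=\max(u,0)$.
\end{itemize}

\section{Preliminaries}

From now on $X$ is a Fano threefold with $\deg X\geqslant54$, and $M:=\frac1m|-mK_X|$ for large and divisible $m$. Put
\[
\Sigma(X):=\{E\mid a(E,X)=0\}.
\]
A \emph{model} of $X$ is a normal projective $\QQ$-Gorenstein threefold $W$, birational to $X$, all of whose prime divisors belong to $\Sigma(X)$. On a model, $M$ has no fixed components, $K_W+M\sim_\QQ0$, and $a(E,W,M)=a(E,X)$ for all $E$. So $(W,M)$ is canonical and $R_m(X)\subseteq R_m(W)$. We write $L$ for the pullback of $-K_X$ to a common resolution.

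\begin{lemma}\label{lem:models}
Let $W$ be a model of $X$.
\begin{enumerate}
\item Only finitely many members of $\Sigma(X)$ are exceptional over $W$. Any set of them is extracted by a $\QQ$-factorial model.
\item If $W$ is $\QQ$-factorial, it is a Mori dream space. Its anticanonical model $X'$ is a Fano threefold, $W$ is a model of $X'$, and $\Sigma(X')\subseteq\Sigma(X)$. Moreover $\deg X'\geqslant\deg X$, with equality only if $X'=X$.
\item If $W$ maps onto a variety $T$ with $\dim T<3$, then some model of $X$ is a Mori fiber space whose base maps onto $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(W,M)$ is klt, and $M$ is big and movable. So (1) and (2) follow from \cite{BCHM}. For the case of equality, use that two nef and big divisors $L'\geqslant L$ of the same volume coincide \cite{FKL}. For (3), extract all the divisors in (1). The result is terminal, and we run the $K$-MMP over $T$.
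\end{proof}

\begin{lemma}\label{lem:centers}
Let $E\in\Sigma(X)$ be exceptional over a model $W$, with center $Z$.
\begin{enumerate}
\item If $Z$ is a curve not contained in $\operatorname{Sing}W$, then $\mult_ZM=1$, and the exceptional divisor of the blowup of $Z$ is in $\Sigma(X)$.
\item If $Z$ is a smooth point, then $\mult_ZM>1$. If moreover $Z$ lies on no curve as in $(1)$, then $\Sigma(X)$ contains the exceptional divisor of a weighted blowup of $Z$ with weights $(1,\alpha,\beta)$, where $\alpha\leqslant\beta$ are coprime.
\item If $Z$ contains a terminal cyclic quotient singularity, then $\Sigma(X)$ contains the exceptional divisor of its Kawamata blowup.
\item If $Z$ is a point and $a(E,W)=0$, then $Z$ is not a base point of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements on multiplicities are standard, and (4) is immediate. For the rest of (2), there is an extremal extraction which is crepant for $(W,M)$ \cite{Co}, and \cite{Kk} describes it. Part (3) is proved in \cite{Kw2}.
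\end{proof}

We call the points in (4) \emph{rigid}. The first half of the proof of Theorem~\ref{thm:main} is

\begin{proposition}\label{prop:top}
Either $X$ is a quadric or $\PP^1\times\PP^2$, or some $V_{a,b}$ is a model of $X$.
\end{proposition}

By Lemma~\ref{lem:models}(2), in proving this we may replace $X$ by another Fano threefold which is a model of it. This lowers the Picard number of a terminal modification. So we may assume that $X$ is \emph{maximal}, that is, has no other Fano model. By Lemma~\ref{lem:models}(3), some model of $X$ is a Mori fiber space. Sections~\ref{sec:surface}--\ref{sec:point} treat the three possible dimensions of its base.

\section{Auxiliary results about conic bundles}\label{sec:aux}

For the next two lemmas, let $(W,M)$ be any canonical projective threefold pair with $M$ a movable $\QQ$-linear system and $K_W+M\sim_\QQ0$. Suppose that an open subset of $W$ is a proper $\PP^1$-fibration over an open subset of a projective surface $T$. On a resolution $\pi\colon Z\to T$, the moving part $L$ of $M$ is semiample, and $K_Z+L\sim_\QQ\Xi:=\sum a(E,W,M)E$ is effective and vertical.

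Let $w$ be a divisorial valuation of $\CC(T)$. A divisor $E$ \emph{lies over} $w$ if it restricts to $\mu_Ew$ with $\mu_E>0$. Let $\Sigma_w$ be the set of those with $a(E,W,M)=0$. Put
\[
\tau(w):=\min_E\frac{1+a(E,W,M)}{\mu_E},\qquad B:=\sum_w(1-\tau(w))w,\qquad N:=-K-B.
\]
On each birational model of $T$, these are the discriminant and moduli parts of the canonical bundle formula. The divisor $N$ is nef \cite[Theorem 8.1]{PS}, and $\tau(w)\geqslant\frac12$ for all $w$ \cite[Theorem 1.10]{HJL}. Clearly $\tau(w)\leqslant1$ if $\Sigma_w\neq\emptyset$.

\begin{lemma}\label{lem:fiber}
If $\Sigma_w\ne\emptyset$, then it is the set of components of the closed fiber of a regular conic bundle over the valuation ring of $w$, on which $-K$ is nef.
\end{lemma}

\begin{proof}
Run the $(K+L)$-MMP on $Z$ over this ring. It contracts only Galois orbits of $(-1)$-curves. At the end $\Xi$ is nef and vertical, so it is $c$ times the fiber, with $c\geqslant0$. Thus $-K\equiv L$ is nef. All other divisors over $w$ have discrepancy greater than $c\mu_E$, and so $c=0$.
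\end{proof}

\begin{lemma}\label{lem:N}
Let $T$ be smooth. Then $L^2\cdot\pi^*A\leqslant4N\cdot A$ for every nef $A$, and $L^3\leqslant8N^2$.
\end{lemma}

\begin{proof}
We may take $A$ to be a general very ample curve and restrict to $S=\pi^{-1}(A)$. Both sides of the first inequality are multiplied by the degree under a finite base change of $A$. After semistable reduction, every threshold $\tau$ is computed by a reduced fiber component. Contract all other components. On the resulting $\PP^1$-bundle, the image of $L$ is numerically $-K_{S/A}$ plus $N\cdot A$ fibers. Its square is $4N\cdot A$, and pushing forward does not decrease the square.

By the Hodge inequality, $2L^3A^2\leqslant(L^2\cdot\pi^*A)^2\leqslant16(N\cdot A)^2$. Now take $A=N+\varepsilon H$ with $H$ ample, and let $\varepsilon\to0$.
\end{proof}

Now let $W$ be a model of $X$, so that $N^2\geqslant27/4$. Call a Du Val birational model $T'$ of $T$ \emph{admissible} if $B\geqslant0$ on it. Du Val contractions preserve this property. Since $(K+B)\cdot e\leqslant0$ for all curves $e$, the negativity lemma shows that two more operations preserve it: taking the minimal resolution, and performing the shortest sequence of blowups of a smooth surface which extracts a given $w$ with $\tau(w)\leqslant1$. On an admissible surface,
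\begin{equation}\label{eq:adm}
\vol(-K)\geqslant\tfrac{27}4,\quad\text{and the negative part of $-K$ has coefficients}\leqslant\tfrac12.
\end{equation}
Indeed, the negative part is at most $B$. Note also that $T$ is rational, because $X$ is rationally connected.

\begin{lemma}\label{lem:base}
An admissible surface which has Picard number one, or has Picard number two and a $\PP^1$-fibration, is $\PP^2$, $\PP(1,1,2)$, or $\FF_n$ with $n\leqslant4$.
\end{lemma}

\begin{proof}
In the first case $K^2\geqslant7$, and the assertion is well known. In the second case, a multiple fiber has at least two exceptional curves over it. So there is none if $-K$ is nef.

Otherwise the negative part of $-K$ is $\nu\sigma$, where $\sigma$ has some degree $k$ over $\PP^1$. Adjunction gives $(1-\nu)(-\sigma^2)\leqslant2-\delta$, where $\delta$ is the degree of the different on $\sigma$. Hence
\[
\vol(-K)=\Big(\frac2k-\nu\Big)^2(-\sigma^2)\leqslant\Big(\frac2k-\nu\Big)^2\,\frac{2-\delta}{1-\nu}.
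\]
This is at most $2$ for $k\geqslant2$, so $k=1$. A multiple fiber gives $\delta\geqslant\frac12$. Then \eqref{eq:adm} forces $\nu=\delta=\frac12$ and $\sigma^2=-3$. This is impossible, because $\sigma$ then passes through exactly one singular point, of type $A_1$, and $\sigma^2\notin\mathbb Z$. So the surface is $\FF_n$, and $(n-2)/n\leqslant\frac12$.
\end{proof}

\begin{lemma}\label{lem:points}
Let $T'$ be a smooth admissible surface with a $\PP^1$-fibration. Then all fibers are reduced and $K^2\geqslant6$. If $K^2=6$, there is a section of square $-4$ which meets no $(-2)$-curve in a fiber.
\end{lemma}

\begin{proof}
A non-reduced fiber can be blown down to a chain $(-2,-1,-2)$. Contracting its ends and making the other fibers smooth contradicts Lemma~\ref{lem:base}.

Let $K^2\in\{5,6\}$, and let $\sigma$ be a section of minimal square $-n$. Then $1\leqslant n\leqslant4$, and $-K$ is $2\sigma$ plus an effective vertical divisor. So the only curves that can meet $K$ positively are $\sigma$ and, when $K^2=5$, a single $(-3)$-curve in a fiber. The volume of $-K$ is $K^2$ plus the product of $K$ with the negative part. Hence \eqref{eq:adm} gives $K^2=6$ and $n=4$. A $(-2)$-curve meeting $\sigma$ would raise the coefficient of $\sigma$ to at least $4/7$. Finally, a surface with $K^2<5$ blows down to one with $K^2=5$.
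\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the case of contraction to a surface}\label{sec:surface}

\begin{proposition}\label{prop:split}
Let $n\leqslant4$, and let $W^\circ$ be a $\PP^1$-bundle over the complement of a finite set in $\PP(1,1,n)$. Suppose that $W^\circ$ is birational to $X$, that its prime divisors lie in $\Sigma(X)$, and that it has a section $D$ with $\OO_D(-D)=\OO(b)$, $b\geqslant0$. Then
\begin{equation}\label{eq:bundle}
\deg X\leqslant\big(6(n+2)^2+2b^2\big)/n,
\end{equation}
and $\PP(1,1,n,b)$ (if $b>0$) or $\PP^1\times\PP^2$ (if $b=0$) is a model of $X$.
\end{proposition}

\begin{proof}
Put $q=n+2+b$ and $P=\CC[x_0,x_1,y]$, with weights $1,1,n$. The complement of $D$ is an $\OO(b)$-torsor. An element $\Phi\in R_m(X)$ is a polynomial of some degree $k\leqslant2m$ along its fibers, with leading coefficient in $P_{qm-bk}$. This gives $\deg X\leqslant\frac3n\int_0^2(q-bj)^2dj$, which is \eqref{eq:bundle}. For general $\Phi$ we have $k=2m$, since $D$ is not fixed.

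The twisted functions of degree $\leqslant1$ along the fibers form a graded reflexive $P$-module $\mathcal E$. Taking the leading coefficient gives an exact sequence
\[
0\to P\to\mathcal E\to I(-b)\to0,
\]
where the ideal $I$ vanishes in codimension at least $2$. If $I$ vanishes at most at the origin, the sequence splits, because $H^1(\mathbb A^3\setminus0,\OO)=0$. Then the torsor is trivial, and we get the asserted model. For $b=0$, note that $\PP^1\times\PP(1,1,n)$ is canonical of degree $\geqslant54$ only if $n=1$.

Suppose that $I$ vanishes along a curve $Z\subset\mathbb A^3$. The module $\mathcal E$ is free at the generic point of $Z$, so the leading coefficient of $\Phi$ lies in $I^k$ there. Taking $k=2m$ gives $q-2b\geqslant2$, that is, $b\leqslant n$. Specializing $Z$ to the $y$-axis, we obtain
\[
\deg X\leqslant\frac3n\int_0^2\big((q-bj)^2-j^2\big)dj=\frac{6(n+2)^2+2b^2-8}n.
\]
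This leaves only $n=4$ and $b\in\{2,3,4\}$.

Near the vertex, $\PP(1,1,4)=\mathbb A^2/\mu_4$. Choose a semi-invariant local basis $u_1,u_2$ of $\mathcal E$ on $\mathbb A^2$. Let $g_1,g_2$ be its leading coefficients, of weights $\omega_1,\omega_2$. They are coprime, and $\omega_1+\omega_2\equiv-b\pmod4$. The quotient $\PP(\mathcal E)/\mu_4$ has all its divisors in $\Sigma(X)$, so it forms a canonical pair with $M$. It has points $\frac14(1,1,\pm(\omega_1-\omega_2))$. Hence $\omega_1-\omega_2\equiv2$, both points are rigid, and $b$ is even.

If $b=2$, the weights are $0,2$, and the last bound equals $54$. Either $Z$ gives a smooth point of $\PP(1,1,4)$, or $I$ vanishes doubly along $Z$. In both cases, for small $j$ the term $j^2$ in the integral can be replaced by $4j^2$. So $\deg X<54$.

If $b=4$, say $\omega_1=1$ and $\omega_2=3$. A general $\Phi$ is locally a form in $u_1,u_2$. By rigidity, the coefficients of $u_1^{2m}$ and $u_2^{2m}$ are units. The leading coefficient $\Phi(g_1,g_2)$ has order $\geqslant2m$ and degree $2m$, so it is a nonzero binary form in $x_0,x_1$. As $g_2$ has order $\geqslant3$, this form is a multiple of $l^{2m}$, where $l\ne0$ is the linear part of $g_1$. So $l$ and $g_2$ have the same order on the smooth invariant curve $g_1=0$. But these orders are $1$ and $3$ modulo $4$, a contradiction.
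\end{proof}

If $\PP(1,1,a,b)$ is canonical and $a\leqslant b$, then the point $\frac1b(1,1,a)$ gives $b\leqslant a+2$, and the point $\frac1a(1,1,b-a)$ gives $a\leqslant2+b-a$. So it is some $V_{a,b}$ or the quadric $\PP(1,1,2,2)$.

\begin{proposition}\label{prop:conic}
Proposition~\ref{prop:top} holds if some model of $X$ maps onto a surface.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:models}(3), some model is a Mori conic bundle $\pi\colon W\to T$. The surface $T$ is Du Val \cite{MP} and admissible. By the $K$-MMP and Lemma~\ref{lem:base}, it has a birational morphism onto $\bar T=\PP^1\times\PP^1$ or $\bar T=\PP(1,1,n)$, $n\leqslant4$. Let $A$ be the pullback of $-K_{\bar T}$. Then $A^2=-K_T\cdot A\leqslant9$.

For a class $\alpha\equiv-\frac d2K_{W/T}+\pi^*\xi$, put $s(\alpha)=\xi\cdot A$. Let $\delta\geqslant0$ be the product of $A$ with the discriminant curve. Then
\[
\alpha\cdot\alpha'\cdot\pi^*A=ds'+d's-\tfrac14dd'\delta.
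\]
Let $G$ be a prime divisor of degree $d\geqslant2$ over $T$. Adjunction over a general curve in a multiple of $A$ gives
\[
0\leqslant(K_{W/T}+G)\cdot G\cdot\pi^*A=2(d-1)s(G)-\tfrac14d(d-2)\delta.
\]
The first inequality is strict. Otherwise $G$ would give a cover of $\bar T$ which is \'etale in codimension one, while the smooth locus of $\bar T$ is simply connected. So $s(G)>0$.

Suppose that $s>0$ for all rational sections too. Pseudoeffective classes on $W$ are effective, so $\alpha_u:=-K_W-u\pi^*A$ is not pseudoeffective for $u=1$. When $\alpha_u$ is big, its movable part has $0\leqslant d\leqslant2$ and $0\leqslant s\leqslant(1-u)A^2$. We integrate the derivative of the volume \cite{BFJ}, as is done in \cite{JZZ}, and get
\[
\deg X\leqslant\vol(-K_W)<3\int_0^14(1-u)A^2\,du\leqslant54.
\]
Hence there is a rational section $D$ with $s(D)\leqslant0$. Since $\rho(W/T)=1$, the discriminant curve is then empty. So over $\bar T$ minus a finite set, $W$ is a $\PP^1$-bundle with section $D$, and $\Lambda:=-D|_D$ satisfies $\Lambda\cdot A\geqslant0$. If $\bar T=\PP(1,1,n)$, we apply Proposition~\ref{prop:split}.

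Let $\bar T=\PP^1\times\PP^1$ and $\Lambda=(b_1,b_2)$, with $b_1+b_2\geqslant0$. If $\Phi$ has degree $mj$ along the fibers, its leading coefficient has bidegree $m(2+b_1(1-j),2+b_2(1-j))$. Taking $j=2$ gives $b_i\leqslant2$, and integrating gives $\deg X\leqslant48+4b_1b_2$. So $\Lambda=(b,2)$ up to order, with $b\in\{1,2\}$. A form of bidegree at most $(m,0)$ has no point of multiplicity $2m$, so the analog of the ideal $I$ is trivial. Also $H^1(\Lambda)=0$. Thus the bundle splits, and $V_{0,b}$ is a model.
\end{proof}

\section{Continuation of the proof: the case of contraction to a curve}\label{sec:curve}

Let $X$ be maximal, and let a model $W\to\PP^1$ be a Mori fiber space with general fiber $F$. By Proposition~\ref{prop:conic}, we may assume that no model maps onto a surface. Let $m_i\leqslant1$ be the multiplicities of $M|_F$ at its base points, including infinitely near ones. Put $e=\sum m_i^2$, so that $L^2\cdot F=K_F^2-e$.

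\begin{lemma}\label{lem:quadric}
Suppose that $\deg X=54$, $F=\PP^2$, $e=0$, and $-K_W\equiv3G+kF$ with $G$ prime and $k\in\{3,6\}$. Then $X$ is a quadric.
\end{lemma}

\begin{proof}
As $M$ has no horizontal base curves, $-K_W$ is nef. So $27(G^3+k)=54$, and $(K_W+G)^2\cdot G=4(G^3+k)=8$.

The minimal resolution $\tilde G$ of the normalization of $G$ maps onto some $\FF_n$ over $\PP^1$. The pullback of $K_W+G$ is the pullback of $K_{\FF_n}$ plus an effective vertical divisor. Its square is $8$ only if this divisor vanishes. So $\tilde G=\FF_n$ and there is no conductor. Since $G$ is Cohen--Macaulay, it is smooth.

A smooth $\QQ$-Cartier divisor on a terminal threefold is Cartier: its preimage in the local cyclic cover is connected off the central point, and a punctured smooth surface germ is simply connected. Thus $-K_X$ is numerically three times a Cartier divisor, and $X$ is a quadric \cite[Theorem 3.1.14]{IP}.
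\end{proof}

\begin{lemma}[cf. {\cite[Section 4]{JZZ}}]
If $W\dashrightarrow X$ contracts no divisor, then $X$ is a quadric.
\end{lemma}

\begin{proof}
Play the two-ray game on $W$. A divisorial contraction would give another Fano model. So the game ends with a second fibration over $\PP^1$. By Lemma~\ref{lem:models}(3), some model $W'$ is a Mori fiber space over this line, with fiber $F'$. By maximality $X$ is its anticanonical model, and comparing ranks of class groups shows that $W'\dashrightarrow X$ is small.

Write $-K\equiv cF+c'F'$. Restricting to the smooth del Pezzo surfaces $F'$ and $F$ gives $0<c,c'\leqslant3$. Hence $\deg X=cL^2\cdot F+c'L^2\cdot F'\leqslant54$. Equality holds, and Lemma~\ref{lem:quadric} applies with $G=F'$.
\end{proof}

\begin{proposition}
If $W\dashrightarrow X$ contracts a divisor $G$, then $X$ is a quadric or $\PP(1,1,3,4)$.
\end{proposition}

\begin{proof}
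Now $X$ is $\QQ$-factorial of Picard number one. Write $-K_W\equiv qF+\beta G$ and $\Delta=G|_F$. Then $\beta\Delta\equiv-K_F$ and
\[
\deg X=q(K_F^2-e).
\]
Let $\varphi(E)$ be the order along $E$ of the pencil $|F|$ on $X$. For $E$ exceptional over $X$, comparing pullbacks gives $q\varphi(E)=\beta\ord_EG-\ord_EM$, where the right side is computed on $W$.

Call $E$ \emph{dicritical} if it is exceptional over $X$ and $L\cdot E\cdot F>0$. Each base curve of the pencil on $X$ is the center of a dicritical divisor. So is each base point of $M|_F$ that has no base point infinitely near to it. A dicritical $E$ defines a valuation $v$ on $F$, with log discrepancy $A(v)$. We have $q=c(E)r(E)$, where
\[
c(E)=\frac{1+a(E,X)}{\varphi(E)},\qquad r(E)=\frac{\beta v(\Delta)-v(M)}{A(v)-v(M)}.
\]

\emph{Step 1.} We claim that $c(E)\leqslant2$. Moreover, $c(E)\leqslant\frac32$ unless either $a(E,X)=0$, or $\varphi(E)=1$ and $E$ is the blowup of a curve along which $X$ is generically smooth.

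Cut $X$ by a general hyperplane. This gives a pencil on a Du Val surface germ. Its general member has a branch transversal to $E$. If the germ is smooth, let $n_i$ be the multiplicities of this branch at the points blown up to reach $E$. Then $c(E)\leqslant(1+\sum n_i)/\sum n_i^2$, and the claim follows. If the germ is singular, every $(-2)$-curve of the minimal resolution met by the branch has $\varphi\geqslant\frac12$. Either $E$ is such a curve, or $c(E)\leqslant(1+\sum n_i)/(\frac12+\sum n_i^2)\leqslant\frac43$.

\emph{Step 2.} Put $u=v(M)/(A(v)-v(M))$ and $e'=\max(e,1)$. By \cite{DP}, the log canonical threshold of $M|_F$ at a base point of multiplicity $m_1$ is at least $1/m_1+m_1/e'$. Hence $u\leqslant e'$, and $u<e'$ if all $m_i<1$.

If $(F,\beta\Delta/\kappa)$ is log canonical and $\kappa\geqslant1$, then $r(E)\leqslant\kappa+(\kappa-1)u$. The fiber $F$ is neither $\FF_1$ nor of degree $7$, because $\rho(W/\PP^1)=1$. So if $F\ne\PP^2$, we may take $\kappa=2$ by \cite{Ch}, and get $\deg X\leqslant2(2+e')(8-e)\leqslant50$.

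Let $F=\PP^2$ and $\deg\Delta=n\geqslant2$. A reduced plane curve of degree $n$ has threshold at least $2/n$, as one sees by adding a general line and applying the connectedness theorem. So we may take $\kappa=\frac32$, and get $\deg X\leqslant(3+e')(9-e)\leqslant36$.

Thus $F=\PP^2$, $\Delta$ is a line and $\beta=3$. If $e=0$, then $G$ is dicritical and $q\leqslant6$, so Lemma~\ref{lem:quadric} applies. Assume $e>0$. Then $q>6$, and $r(E)>3$ for every dicritical $E$.

\emph{Step 3.} All proper base points of $M|_F$ lie on $\Delta$, because $\varphi\geqslant0$. If $(M\cdot\Delta)_p\leqslant\frac32$, then $(F,\Delta+\frac23M)$ is log canonical at $p$ by inversion of adjunction, and $r\leqslant3$ over $p$. As $M\cdot\Delta=3$, there is therefore only one proper base point $p$. It is defined over $\CC(\PP^1)$.

If $\mult_pM=1$, its blowup gives a model with generic fiber $\FF_1$. The ruling of $\FF_1$ then gives a model which maps onto a surface. So all $m_i<1$.

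The pair $(F,\Delta+\frac13M)$ is log canonical, so $r(E)\leqslant3+u<3+e'$. Hence $\deg X<36\,c(E)$. By Step 1, every dicritical $E$ has $a(E,X)=\varphi(E)=1$, and $X$ is generically smooth along its center.

\emph{Step 4.} For a general line $l$ through $p$, the pair $(F,l+M/\mult_pM)$ is log canonical. This gives $v(l)<A(v)-v(M)=2$. So a dicritical $E$ is obtained by blowing up $n$ consecutive base points on a smooth curve germ, and
\[
\sum_{i=1}^n(1-m_i)=1,\qquad q=3n'-n+1,
\]
where $n'\leqslant n$ of these points lie on $\Delta$.

The multiplicities of the base points on $\Delta$ add up to $3$, so there are at least four of them. Apply the first equation to a dicritical divisor lying over all of them. It shows that there are exactly four, that the fourth gives a dicritical divisor, and then $q=9$. The second equation now forces $n'=n=4$ for every dicritical divisor. So there is only one, and the base points are these four, each with $m_i=\frac34$.

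Hence the base curve $Z$ of the pencil on $X$ is irreducible. A general member $F_X$ is Cohen--Macaulay and generically smooth along $Z$, so it is normal. It is the ample model of $L|_F$, which is $\PP(1,3,4)$ with $Z\in|\OO(1)|$. The sheaves $\OO_X(nF)$ are Cohen--Macaulay, and have no $H^1$ for $n\geqslant0$. So the quotient of $\bigoplus_nH^0(X,nF)$ by the equation of $F_X$ is $\bigoplus_nH^0(F_X,nZ)$. This is a polynomial ring with weights $1,3,4$, whence $X=\PP(1,1,3,4)$.
\end{proof}

\section{Continuation of the proof: the case of contraction to a point}\label{sec:point}

The next statement completes the proof of Proposition~\ref{prop:top}. Its birational part follows the method of \cite{Al} and \cite{Pr2}.

\begin{proposition}
A $\QQ$-Fano threefold $W$ of degree $\geqslant54$ is $\PP^3$, a quadric, $\PP(1,1,1,2)$ or $\PP(1,1,2,3)$.
\end{proposition}

\begin{proof}
If $W$ is Gorenstein, it has a smoothing with the same degree, Picard number and index \cite{Na}, \cite{JR}. So its index is at least $3$, and $W$ is $\PP^3$ or a quadric \cite{IP}.

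Let $W$ have index $r>1$ and basket $\{(r_i,b_i)\}$. By \cite{Re},
\[
2h^0(-K_W)=\deg W+6-\sum\frac{b_i(r_i-b_i)}{r_i},\qquad c_1c_2=24-\sum\Big(r_i-\frac1{r_i}\Big).
\]
By \cite{LL}, $\deg W<3c_1c_2$. So the list of the $r_i$ is one of
\[
(2),\ (2,2),\ (2,2,2),\ (3),\ (3,3),\ (4),\ (2,4),\ (5),\ (6),\ (2,3),\ (2,2,3).
\]
In each case $0<\sum b_i(r_i-b_i)/r_i<2$. Hence $\deg W>54$ and $30\leqslant h^0(-K_W)\leqslant39$. The class group has no torsion, since the corresponding cover would have $c_1c_2>24$. Write $-K_W\sim qA$, with $A$ its ample generator.

\emph{Suppose that $q\geqslant3$.} Then $q$ is coprime to $r$, and $q^3$ divides $r\deg W$ \cite[Lemma 3.1]{Pr3}. For $r=2,\dots,6$, the number $r\deg W$ lies in the open interval $(108,135)$, $(162,192)$, $(216,243)$, $(270,288)$, $(324,357)$, respectively. The only solutions are $q=5$, $\deg W=125/2$, with basket $(2)$, and $q=7$, $\deg W=343/6$, with basket $(2,3)$. Riemann--Roch gives $h^0(A)=3$ and $2$, respectively. By \cite[Theorem 1.4]{Pr3}, these values of $q$ and $h^0(A)$ characterize $\PP(1,1,1,2)$ and $\PP(1,1,2,3)$.

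\emph{Suppose that $q\leqslant2$.} Then $H=|-K_W|$ has no fixed components. Let $c\leqslant1$ be maximal with $(W,cH)$ canonical. Put $M'=cH+\frac{1-c}m|-mK_W|$, and let $Y$ be a $\QQ$-factorial terminal modification of $(W,M')$. The space $R_1(W)$ is contained in $R_1(Y)$. We claim that
\[
-K_Y\sim H'+D',\qquad D'>0,\quad H'\text{ movable},\quad h^0(H')\geqslant26.
\]
If $c<1$, take $H'=H$. If $c=1$, take a non-Gorenstein point $p$ and a divisor $E$ over it with $a(E,W)<1$ \cite{Kw1}. The integer $a(E,W,H)$ is zero, so $E$ lies on $Y$. By the classification of terminal singularities \cite{Re}, $\OO(-K_W)$ has at most four generators at $p$. The sections lying in $\mathfrak m_p\OO(-K_W)$ vanish along $E$, and we let $H'$ be their moving part.

Run the MMP for the terminal pair $(Y,(1-\varepsilon)M'+\varepsilon H')$, whose log canonical class is $-\varepsilon D'$. It ends with a Mori fiber space $W'\to T$ on which $D'$ is relatively ample. We shall find a pencil such that vanishing on two general members imposes at most $28$ conditions on $R_1(W)\subseteq R_1(W')$. Then $-K_W$ is a sum of three nonzero effective divisors, which contradicts $q\leqslant2$.

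If $T$ is a point, then $W'$ is a $\QQ$-Fano threefold of degree $\geqslant54$, with $q(W')\geqslant2$. If $q(W')=2$, then $h^0(-K_{W'})\geqslant2h^0(H')-1>39$, which is impossible. So $W'$ is one of the four threefolds in the statement. On each of them, $h^0(-K)-h^0(-K-2A)\leqslant25$.

If $T$ is a curve, each fiber imposes at most $10$ conditions.

Let $T$ be a surface. The pair $(W',\frac1m|-mK_{W'}|)$ is canonical with movable boundary, and we apply Lemma~\ref{lem:N} to it. The minimal resolution of $T$ has $B\geqslant0$, and it carries a pencil of lines or rulings, of anticanonical degree $\leqslant3$. So the preimage $F$ of a general member has $L^2\cdot F\leqslant12$. Suppose that $R_1(W)$ restricts to a space of dimension $\geqslant15$ on $F$. Its moving part is bounded by $L|_F$. It either has square $\geqslant13$, or consists of at least $14$ members of a pencil. The former contradicts $L^2\cdot F\leqslant12$. In the latter case, since $L$ has degree $2$ on the fibers over $T$, the pencil consists of these fibers, and $L^2\cdot F\geqslant28$. So $F$ imposes at most $14$ conditions.
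\end{proof}

\section{General case: reduction to leading terms}\label{sec:lead}

By Proposition~\ref{prop:top}, we may fix a model $V=V_{a,b}$ of $X$. We choose it with $(a,b)$ \emph{as early as possible in the list} \eqref{eq:order}. Call the members of $\Sigma(X)\setminus\Sigma(V)$ \emph{new}. The space $R_m(X)$ consists of the $\Phi\in R_m(V)$ which are regular along the new divisors, so our task is to find these. By Lemma~\ref{lem:models}(2),
\begin{equation}\label{eq:stop}
\text{if a set $\mathcal C$ of new divisors already gives $\deg X\leqslant54$, then $X=V(\mathcal C)$.}
\end{equation}

For $a\geqslant2$, put $C_\infty=\{x_0=x_1=0\}$ and $U=V\setminus C_\infty$. For $a\leqslant1$, let $U$ be the complement of the center of $D_{01}$. A divisor is \emph{at infinity} if its center misses $U$. The words \emph{horizontal} and \emph{vertical} now refer to the pencil $t$. When $b=a+2$, the vertex of the cone $V$ is rigid, so a general $\Phi\in R_m(X)$ is monic of degree $2m$ in $z$. The point $(0:0:1:0)$ is rigid on $V_{4,6}$ and $V_{3,4}$.

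Order the monomials in $y,z$ lexicographically with $z$ first, unless stated otherwise. Write the leading term of $\Phi\in R_m(X)$ as $c(x_0,x_1)y^{mi}z^{mj}$. Suppose that $(i,j)$ always lies in a polygon $\square$, and that $c$ vanishes at fixed points to prescribed orders with sum at least $m\psi(i,j)$. Counting leading terms, as in the theory of Okounkov bodies \cite{LM}, gives
\begin{equation}\label{eq:master}
\deg X\leqslant6\int_\square\big(q-ai-bj-\psi\big)_+\,di\,dj.
\end{equation}
The functions $\psi$ coming from different fibers add up, and within one fiber we take their maximum. The \emph{loss} is $\deg V$ minus the bound. The integrals below are computed by one rule: a triangle on which the integrand is linear contributes twice its area times the sum of the values at its vertices.

For example, suppose that a curve meeting $U$ is a center, so that $M$ has multiplicity $1$ along it. Differentiating $\Phi$ shows the following. If the curve is horizontal, then $i+j\geqslant1$, and the loss is $2q+2$. \emph{This is impossible for $a\geqslant2$.} If it is vertical and its equation involves $z$, then $\psi\geqslant(1-j)_+$. Otherwise $\psi\geqslant(1-i)_+$.

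\begin{lemma}\label{lem:kawakita}
Let $o\in V$ be a point at which $\Sigma(X)$ contains a weighted blowup $(1,\alpha,\beta)$. Suppose that the lowest terms at $o$ of sections in $R_m(V)$ include, asymptotically, all monomials in $m$ times a coordinate simplex with legs $\lambda,\mu,\mu$. Let $1\leqslant\lambda\leqslant\min(3,\mu)$ and $2\leqslant\mu<4$. Then the loss exceeds $\lambda\mu$ if $\beta>1$, and is at least $4\min(2,\lambda)$ if $\beta=1$.
\end{lemma}

\begin{proof}
The weighted coordinates can be chosen so that their lowest monomials are distinct coordinates. Then the lowest monomial of any $\Phi\in R_m(X)$ has weight $\geqslant m(\alpha+\beta)$. This removes a simplex with legs $u_1=\alpha+\beta$, $u_2=u_1/\alpha$, $u_3=u_1/\beta$. So the loss is at least the product of the minima of corresponding legs, for some matching. The case $\beta=1$ follows.

If $\beta>1$, then $u_1\geqslant\max(3,u_2)$, $u_2>2>u_3>1$ and $u_2u_3\geqslant4$. Hence $\min(u_i,\mu)u_3>\mu$ for $i=1,2$. This settles the matchings in which $\lambda$ truncates $u_1$ or $u_2$, or is matched with $u_3\leqslant\lambda$. In the remaining matchings the product is at least $4\lambda$.
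\end{proof}

For the rest of this section, \emph{assume that $D_{01}\in\Sigma(X)$}. This is automatic if $b=a+2$ or $a=0$. Section~\ref{sec:aux} then applies to the projection $(t,y,z)\mapsto(t,y)$. The base $T_0=\FF_a$, or $T_0=\PP^2$ for $a=1$, is admissible.

Consider the valuations $w$ with $\Sigma_w\ne\emptyset$ whose center on $T_0$ is a point, off $\sigma$ if $a\geqslant2$. By Lemma~\ref{lem:points}, \emph{all of them together are extracted by at most two blowups if $a\in\{1,4\}$, and by at most one otherwise. For $a=4$, the two centers do not lie on one fiber.} So in suitable coordinates each such $w$ is $w_1$ or $w_2$, where
\[
w_n(t)=1,\qquad w_n(y)=n.
\]

A \emph{disc of depth $r\in\mathbb Z$} over $w$ is the monomial extension of $w$ which gives $z-f$ the value $r$. Here $f$ lies in $\CC(t,y)$ or in an unramified extension. The discs in $\Sigma_w$ are the reduced geometric components of the fiber in Lemma~\ref{lem:fiber}. The component $E^0$ which meets $D_{01}$ is a disc with $f\in\CC(t,y)$, say of depth $r$. The fiber is obtained from $E^0$ by blowing up points off $D_{01}$ and off $(-2)$-curves. So one of the following holds:
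\begin{itemize}
\item $\Sigma_w$ consists of $E^0$ and at most one disc of depth $r+1$;
\item it contains a disc of depth $r+2$;
\item it contains two discs of depth $r+1$, possibly conjugate (a \emph{fork});
\item it contains the blowup of the point where $E^0$ meets a disc of depth $r+1$ (a \emph{corner}).
\end{itemize}

\begin{lemma}\label{lem:discs}
Let $A$ be the log discrepancy of $w$, with center in the $(t,y)$-plane. Let $\Phi\in R_m(X)$ have degree $mj$ in $z$ and leading coefficient $c(t,y)$.
\begin{enumerate}
\item A disc of depth $n$ in $\Sigma_w$ gives $w(c)\geqslant m(A-1+n-nj)$.
\item Two discs of depth $r+n$ on different branches of a fork give $w(c)\geqslant m\big(A-1+r+n-(r+\frac n2)j\big)$. A corner gives the same bound with $n=1$.
\item Let $b=a+2$. Then all discs in $\Sigma_{w_1}$ have depth $\geqslant1$, and all discs in $\Sigma_{w_2}$ have depth $\geqslant2$. A disc of depth $\leqslant2$ becomes $E_{111}$, $E_{112}$ or $E_{122}$ after adding to $z$ a linear polynomial in $t,y$.
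\end{enumerate}
\end{lemma}

\begin{proof}
The order of $\Phi$ along a disc of depth $n$ is at least $m(A+n-1)$ and at most $w(c)+nmj$. This gives (1). A corner has $\mu_E=2$ and depth $r+\frac12$, and is treated in the same way. In a fork, one of the two branches contains at most $mj/2$ roots of $\Phi$. These contribute at most $r+n$ each to the order, and the other roots at most $r$. This gives (2).

In (3), take $\Phi$ monic and $j=2$ in (1) to bound the depth. The center of the disc on $V$ is a point of $U$, so we may assume $w(f)\geqslant1$. Suppose that the depth is $2$ and $w(f)=1$. Write the initial form of $f$ as $f_1/f_2$ in lowest terms. Give $z$ weight $1$. The initial form of $\Phi$ has weight $\leqslant2m$. Since $\Phi$ has order $\geqslant3m$ along the disc, this form is divisible by $(f_2z-f_1)^m$. If $f_2$ were not constant, the form would be a scalar multiple of this power. It would then have weight $2m$ and not contain $z^{2m}$, which is absurd.
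\end{proof}

A bound $w(c)\geqslant m\theta(j)$ gives $\psi\geqslant\theta_+$ if $w$ is a fiber, and $\psi\geqslant(\theta-ni)_+$ if $w=w_n$. It gives $i\geqslant d\theta$ if $w$ is a horizontal curve of degree $d$ over $\PP^1$. For $b=a+2$ we obtain the following table. Its last four rows are needed only for $a\in\{1,4\}$.
\begin{equation}\label{eq:loss}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
&\psi&\text{loss}\\\hline
w_1,\text{ depth }1&(2-i-j)_+&8\\
w_1,\text{ depth }2&(3-i-2j)_+&13\frac12\\
w_1,\text{ depth}\geqslant2&(3-i-2j)_+\text{ for }j\leqslant1&\geqslant13\\
w_1,\text{ fork or corner, }r=1&(3-i-\frac32j)_+&18\\
w_1,\text{ depth}\geqslant3&(4-i-3j)_+\text{ for }j\leqslant1&>20\\
w_2,\text{ depth }2&(4-2i-2j)_+&16\\
w_2,\text{ depth}\geqslant3&(5-2i-3j)_+\text{ for }j\leqslant1&>19
\end{array}
\end{equation}

\begin{remark}\label{rem:cdv}
The divisors $\Theta_1$ on $V_{4,6}$ and $D'_{11}$ on $V_{2,4}$ are blowups of a double point $o\in C_\infty$. Suppose that the sections of degree one of a subring map onto $\OO_o/\mathfrak m_o^2$. Then those of degree $m$ map onto $\OO_o/\mathfrak m_o^m$, so this divisor lowers the degree by exactly $2$. This applies whenever the subring contains $z^2$, $yz$, $tyz$, $t^2yz$, and $y^3$ or $y^2z$, respectively.
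\end{remark}

\section{Continuation of the proof: divisors at infinity}\label{sec:infty}

We begin with two observations.

First, consider a point $\frac1{n+1}(1,1,n)$ of $V$. Its Kawamata divisor is $\PP(1,1,n)$, with $M\equiv\OO(1)$ on it. So $M$ has multiplicity $\leqslant1$ at its smooth points, and for $n\geqslant2$ only a ruling can have multiplicity $1$. By Lemma~\ref{lem:centers}, any further center then contains the vertex, which is a point $\frac1n(1,1,n-1)$ of the threefold. Thus the new divisors over our point form an initial segment of a chain of $n$ Kawamata blowups, unless the whole chain occurs. In that case the remaining centers are rulings of the first $n-1$ divisors, or a line in the last one, which is a plane. The line is not the intersection with the preceding divisor, because $M$ is a sum of rulings there. Blowing up a vertical ruling or line of $D_{\alpha\beta}$ would make $\PP(1,1,a+\alpha,b+\beta)$ a model of $X$. This threefold is either not canonical or earlier than $V$. \emph{So only a horizontal line in the last divisor can occur.}

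Second, suppose that $\Theta_1$ is new. The generic fiber over $\PP^1$ is a weak del Pezzo surface, and it remains one when members of $\Sigma(X)$ are extracted. So no center lies on a $(-2)$-curve, and at most one lies on a $(-1)$-curve. Hence the new horizontal divisors over the curve $\{g=0\}\subset D_{23}$ form a chain $\Theta_1,\Theta_2,\dots$. The first three are as in Example~\ref{ex:cond}, with $g$ replaced by $g+c_1yz+c_2y^2$ for some $c_i\in\CC(t)$. Expanding in the basis $g^cy^iz^j$, $j\leqslant1$, we see that $\Theta_n$ confines leading terms to the triangle
\[
\square_n=\operatorname{conv}\{(0,0),\ (3-\tfrac n2,0),\ (0,2)\}.
\]
If $b=a+2$, a general $\Phi$ is $g^m$ plus terms of $(2,3)$-weight $\leqslant6m-n$. So $c_1$ (for $n\geqslant2$) and $c_2$ (for $n\geqslant3$) are binary forms of the appropriate degrees.

\begin{lemma}\label{lem:infty}
In suitable coordinates, the new divisors at infinity form an initial segment of
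\[
\Theta_1,\Theta_2,\Theta_3\ \text{ on }V_{4,6};\qquad D_{11},D_{23},\Theta_1\ \text{ on }V_{3,5};\qquad D_{01},D_{12},D_{23},\Theta_1\ \text{ on }V_{3,4}.
\]
\end{lemma}

\begin{proof}
On $V_{4,6}$, the centers avoid the two rigid points. Blow up $C_\infty$ away from them. On the crepant divisor $D_{23}$, the system $M$ is pulled back from $C_\infty$, where it has degree $1$. So the only possible center is a single fiber of $D_{23}\to C_\infty$, which we scale to $z^2=y^3$. The forms $c_1,c_2$ are removed by automorphisms of $V$. The triangle $\square_3$ gives the bound $54$, and \eqref{eq:stop} applies.

On $V_{3,5}$ and $V_{3,4}$, the curve $C_\infty$ contains a rigid point and has degree $\frac23$ and $\frac34$. So none of its smooth points is a center. The other singular point is $\frac13(1,1,2)$ or $\frac14(1,1,3)$, and the first observation gives the stated chains. On $V_{3,4}$, the triangle $\square_2$ gives the bound $52$.

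Suppose that $\Theta_2$ is new on $V_{3,5}$, with $\ell=t$. Let $v$ be the monomial valuation with weights $(1,-1,-1)$ on $t,y,z$. Then $v(g)\geqslant-2$. Every $\Phi\in R_m(X)$ is a $\CC[t]$-combination of $g^cy^iz^j$ with $4c+2i+3j\leqslant4m$, so $v(\Phi)\geqslant-2m$. This means that $v\in\Sigma(X)$. Then $V_{4,6}$, with coordinates $ty,tz$, is a model, contrary to the choice of $V$.
\end{proof}

\begin{lemma}\label{lem:infty24}
On $V_{2,4}$, the set of new divisors at infinity is, in suitable coordinates, empty or one of
\begin{gather*}
\{D_{11}\},\quad\{D_{11},D_{23}\},\quad\{D_{11},D_{23},\Theta_1\},\\
\{D_{11},D'_{11}\},\quad\{D_{11},D_{10}\},\quad\{D_{11},D'_{11},D_{10}\}.
\end{gather*}
\end{lemma}

\begin{proof}
Such a divisor lies over $\sigma\subset\FF_2$, or over a valuation $w$ centered at a point of $\sigma$. In the latter case, Lemma~\ref{lem:points} shows that $w$ is a fiber of some $\FF_n$, $n\in\{3,4\}$, obtained from $\FF_2$ by elementary transformations. Using the disc $E^0$ over $w$, we get a $\PP^1$-bundle as in Proposition~\ref{prop:split}, with section $D_{01}$ and some invariant $b'\in\mathbb Z$. Leading terms satisfy $ni\leqslant n+2+b'(1-j)$.

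If $b'\leqslant2n-6$, then for $j\leqslant1$ we get $i\leqslant\frac53$ when $n=3$, and $i\leqslant2-\frac j2$ when $n=4$. Then \eqref{eq:master} gives $\deg X\leqslant53\frac12$. Otherwise $b'\geqslant3$ by \eqref{eq:bundle}, and $\PP(1,1,n,b')$ is an earlier model.

So all new divisors at infinity are horizontal. They are obtained by blowing up the generic fiber, a copy of $\FF_2$, over its ruling $D_{12}$ and off $(-2)$-curves. On $D_{12}$ the system $M$ is pulled back from $C_\infty$, where it has degree $2$. So there are at most two first centers, of the form $z=\lambda y^2$ with $\lambda\in\CC$. They give $D_{11}$ and $D'_{11}$.

There is at most one next center on $D_{11}$. If it is $D_{11}\cap D_{12}$, we get $D_{23}$, and only the chain $\Theta_n$ can follow. Here $\square_2$ gives the bound $48$. Otherwise the center is $z=\lambda y$. As before, the top weight part of a general $\Phi$ shows that $\ell$ in the first case, and $\lambda$ in the second, is a quadratic form. So in the second case the divisor is $D_{10}$ in suitable coordinates. A further center on $D_{10}$ gives $i\leqslant1+j$ and the bound $46$. Finally, $D_{10}$ with $D'_{11}$ gives $54$ by Remark~\ref{rem:cdv}, and \eqref{eq:stop} applies.
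\end{proof}

\section{Continuation of the proof: the remaining divisors}\label{sec:U}

\begin{proposition}\label{prop:cones}
If $b=a+2$, then $X$ is listed in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
The centers in $U$ are moved to standard position by automorphisms of $\PP^1$, scalings, translations of $y$ and $z$, and substitutions $z\mapsto z+c(x_0,x_1)y$. Only the last of these can disturb the normal forms of Section~\ref{sec:infty}, and it is not needed when $\Theta_2$ or $D_{10}$ is present.

\emph{Case $V_{3,5}$.} By \eqref{eq:loss}, the only possible divisor over an exceptional $w$ is a single $E_{111}$.

Let $w$ be a fiber, say $t=0$. A fork or corner gives $\psi=1-j/2$ and the bound $54$. For a fork, $\Phi|_{t=0}=g^m$, where we may take $g=z^2-c(y)$ with $c\ne0$ and $\deg c\leqslant3$. A corner imposes the condition $\Gamma$ with $c=0$. So $X=V_{3,5}(\Gamma)$, and an affine change of $y$ gives the listed normal forms. This conclusion does not use that $V$ was chosen earliest.

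A disc of depth $2$, or discs of depth $1$ over two fibers, give $\psi=2(1-j)_+$ and the bound $51\frac13$. So at most one $E_{101}$ remains. Together with $E_{111}$ in another fiber, it gives $50\frac23$. In the same fiber the point lies on the curve, because $\Phi|_{t=0}$ is $z^m$ times a monic polynomial of degree $m$ in $z$. Note that $E_{101}$ implies $D_{11}$.

It remains to exclude $E_{101}$ together with $\Theta_1$. The top $(2,3)$-weight part of a general $\Phi$ is $g^m$, so $\ell=t$. Each weight component of $\Phi$ is $g^{m-n}$ times a combination of monomials with $2i+3j\leqslant5n$ and $k\geqslant(n-j)_+$. These satisfy $k-i-j\geqslant-2n$. So the valuation $v$ from Lemma~\ref{lem:infty} is in $\Sigma(X)$, a contradiction.

\emph{Case $V_{4,6}$.} By \eqref{eq:loss}, there are no discs of depth $\geqslant3$ over $w_1$ or $w_2$. A fork or corner over $w_1$ has $E^0=E_{111}$. In the coordinates $y/t,z/t$ it becomes a fork or corner over a fiber of the model $V_{3,5}$, so $X=V_{3,5}(\Gamma)$. Otherwise the set of divisors over exceptional $w$ is empty, or imposes one of
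\[
E_{111};\quad E_{112};\quad E_{111},E_{112};\quad E_{111},E'_{111};\quad E_{122};\quad E_{112},E_{122}.
\]
In the last case, $E_{122}$ shows that the part of $\Phi$ of degree $2m$ does not involve $t$. So the two divisors are monomial in the same coordinates, and the bound is $54$. On $\square_2$, every set except the first gives a bound $\leqslant51\frac12$. This yields the first seven rows of the table.

Now let a vertical curve be a center. It avoids both rigid points, so its equation $g$ has degree $12$, and $\Phi|_{t=0}=g^m$. Thus $\Gamma$ is new, with $g$ a Weierstrass polynomial. This is a fork with conjugate branches, so $\psi=1-j/2$. A further divisor over the same $w$, or a second such curve, gives $\psi=2-j$ and the bound $50$. A divisor over $w_2$ gives at most $51\frac12$. A divisor over $w_1$ in another fiber gives at most $53\frac12$.

If $E_{111}$ or $E_{112}$ lies in the same fiber, then $g$ satisfies that condition. This leads to the listed singular cubics. After extracting $E_{112}$, the curve passes through the point $\frac12(1,1,1)$, so $E_{111}$ is new by Lemma~\ref{lem:centers}(3). The sets $\{\Gamma,E_{111},\Theta_2\}$ and $\{\Gamma,E_{111},E_{112},\Theta_1\}$ give the bound $54$. This yields the last three rows.

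\emph{Case $V_{2,4}$.} Over exceptional $w$, only one $E_{111}$ is possible. Over fibers, $\psi=1-j/2$ gives $49$ and $\psi=2(1-j)_+$ gives $46$, so only one $E_{101}$ is possible. The two together give at most $51\frac12$. Either of them together with $D_{11}$ gives $54$.

In that case we must check that the coordinates can be chosen compatibly. This is clear for $E_{111}$. For the curve $t=0$, $z=\lambda y^2+\cdots$, it holds if $\lambda=0$. If $\lambda\ne0$, order the monomials with $y$ first. Then $\psi=(1-i/2)_+$, and the bound is $52$.

\emph{Case $V_{1,3}$.} Take a general pencil, and consider the curves $w\subset\PP^2$ with new divisors over them. A fork or corner gives $i\geqslant1-j/2$ and the bound $50$. Two such curves, a curve of degree $\geqslant2$, or a disc of depth $2$ give $i\geqslant2(1-j)$ and the bound $46$. So there is at most one line, with one new disc. For a pencil containing this line, the disc is $E_{101}$, with bound $58$. A further divisor over an exceptional $w$ lowers this below $54$, unless it is $E_{111}$ over a point of the line. Then its center lies on the curve, as for $V_{3,5}$, and the bound is $54$.

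If there is no such line, we use \eqref{eq:loss}. The divisor $E_{122}$ would make the cone $V_{2,4}$ a model. A fork over $w_1$ makes the part of $\Phi$ of degree $2m$ equal to $(z^2-Q)^m$ in suitable coordinates. It imposes $C$, and a corner imposes $C$ with $Q=0$. The bound is then $54$. The other possibilities are the four listed ones.

\emph{Case $V_{0,2}$.} Over exceptional $w$ only $E_{111}$ is possible, and it would make $V_{1,3}$ a model. A new disc over a curve $w$ makes the leading coefficient in $z$, of bidegree $m(4-2j,4-2j)$, divisible by $w^{m(1-j)}$. The loss is at least $10$. Equality requires a ruling with a single new disc, which is $E_{101}$.
\end{proof}

\begin{proposition}\label{prop:others}
If $b\ne a+2$, then $X$ is listed in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
\emph{Case $V_{3,4}$.} A vertical curve involving $z$ gives the bound $53\frac5{12}$. So every curve which is a center and meets $U$ passes through the vertex. If $D_{01}$ is not new, there is no such curve. Then Lemma~\ref{lem:kawakita}, with $(\lambda,\mu)=(\frac94,3)$, excludes the points of $U$.

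If $D_{01}$ is new, the remaining new divisors lie over a single $w_1$. A disc of positive depth has loss $\geqslant7$, so only $E_{110}$ is possible. It implies $D_{12}$, and together with $\Theta_1$ it gives the bound $52\frac3{10}$.

\emph{Case $V_{2,3}$.} Vertical curves meeting $U$ give at most $51\frac16$. If $C_\infty$ is a center, then $X=V_{2,3}(D_{23})$ by \eqref{eq:stop}. Otherwise Lemma~\ref{lem:kawakita}, with $(\lambda,\mu)=(\frac76,3)$, excludes all smooth points. At a smooth point of $C_\infty$ one uses the coordinates $x_0y/z$, $x_1y/z$, $y^3/z^2$, which give legs $7,7,\frac76$.

The chains over the two singular points are $D_{11}$ and $D_{01},D_{12}$. A horizontal line in $D_{11}$ gives $D_{10}$ and the bound $52\frac23$. A horizontal line in $D_{12}$ is $y^2=\ell z$ with $\ell\ne0$. The part of $\Phi$ of $(1,2)$-weight $3m+n$ is then divisible by $(\ell z-y^2)^n$. Order the monomials by this weight, and then by the degree in $z$. This gives $\psi=(i+2j-3)_+$ and the bound $53\frac16$. So only segments of the two chains occur.

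\emph{Case $V_{1,2}$.} A curve which meets $U$ and is not a ruling of the cone is horizontal for a general pencil, and gives $50\frac12$.

Suppose that $D_{01}$ is not new. Then no center contains the vertex. By Lemma~\ref{lem:kawakita}, with $(\lambda,\mu)=(\frac52,\frac72)$, either $X=V$ or $E_{111}$ is new. A further center would give a smooth point of multiplicity $\geqslant1$ on the toric Fano threefold $V_{1,2}(E_{111})$. Specialize it to a smooth fixed point. The edges of the polytope there have lengths at least $2,2,\frac12$, so the additional loss exceeds $\frac12$. This is too much.

Suppose that $D_{01}$ is new. A line in it is vertical for a suitable pencil, so there are no other new divisors at infinity. Consider the additional loss, starting from $62$. A disc over $w_1$ costs $6$ in depth $0$, $8$ in depth $1$, and at least $13$ in greater depth. A disc over $w_2$, or discs over two valuations $w_1$, cost at least $9$. This leaves $E_{110}$ and $E_{111}$.

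\emph{Case $V_{1,1}$.} A curve of degree $d$ gives $i\geqslant d(1-j)$ in general coordinates. The loss is $10$ for a line, and then $X=V_{1,1}(D_{11})$. It is at least $18$ for $d\geqslant2$. If there are only points, Lemma~\ref{lem:kawakita}, with $(\lambda,\mu)=(3,\frac72)$, shows that an ordinary blowup is new. We take it to be $D_{01}$, with bound $56$. A disc of depth $-1$ over a curve gives $i\geqslant j-1$ and costs $6$ more. A disc over an exceptional $w$ gives $\psi\geqslant(1-i)_+$ for $j\leqslant1$ or for $j\geqslant1$, and costs at least $3$ more. So nothing else is new.

\emph{Case $V_{0,1}$.} The crepant divisor $D_{01}$ is contracted to a line. A center in it is a fiber of this contraction, and would make $V_{0,2}$ a model. A disc of depth $1$ over a curve costs at least $8$. A disc of depth $\geqslant0$ over $w_1$ costs at least $3$. So $X=V$.
\end{proof}

\section{End of the proof of Theorem~\ref{thm:main}: existence and isomorphisms}\label{sec:end}

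Propositions~\ref{prop:top}, \ref{prop:cones} and \ref{prop:others} show that the list is complete. Now let $R=\bigoplus R_m$ be the ring defined by an entry $V(\mathcal C)$.

\begin{lemma}\label{lem:exist}
There is a prime divisor $S$, defined by an element of $R_1$, such that $(V,S)$ is canonical. Consequently $V(\mathcal C)$ is a Fano threefold with anticanonical ring $R$.
\end{lemma}

\begin{proof}
Suppose that all conditions are monomial. In each such entry, $(1,1,1)$ is an interior point of the convex hull of the exponents $(k,i,j)$ occurring in $R_1$. So for a general $S$ all toric divisors have log discrepancy $\geqslant1$, and $(V,S)$ is canonical.

Let $b=a+2$ and $S=\{z^2=f(t,y)\}$. The pair $(V,S)$ is crepant birational to the pair formed by $\PP(\OO\oplus\OO(-K_{T_0}))$ and the double cover of $T_0$ branched in $\{f=0\}\in|-2K_{T_0}|$. By inversion of adjunction, it is canonical if this curve has simple singularities. After completing the square, this holds for the following elements of $R_1$:
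\begin{itemize}
\item $g+t^4+t^{10}$ on $V_{4,6}$, with $g$ taken from $\Gamma$ when $\Gamma$ is present, since this is a minimal Weierstrass equation;
\item $g+t^2+t^{10}$ for $\Theta_1$ on $V_{3,5}$, and $g$ plus $x_0$ times a general form of degree $9$ in $x_0,x_1,y$ for $\Gamma$;
\item $g$, or $z^2-y^2z$ when $D'_{11}$ is present, plus a general binary octic on $V_{2,4}$;
\item $g$ plus a general sextic in $(t,y)^3$ on $V_{1,3}$.
\end{itemize}
For $V_{3,4}(\Theta_1)$ take $tz^2-y^3+t+t^7$. The substitution $y'=ty$, $z'=t^2z$ turns it into the first section above.

Now let $M$ be the average of many general members of the system $R_1$. The pair $(V,M)$ is canonical and klt, and the divisors in $\mathcal C$ have discrepancy $0$. Extract them. The anticanonical divisor of the extraction is movable, and it is big by the next lemma. Its ample model is $V(\mathcal C)$, which forms a canonical pair with $M$.
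\end{proof}

The pair $(V(\mathcal C),S)$ is canonical as well, so adjunction gives Corollary~\ref{cor:elephant}.

\begin{lemma}
The volumes of the rings $R$ are the degrees stated in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
For monomial conditions, \eqref{eq:master} is an equality. Remark~\ref{rem:cdv} covers the entries with $D'_{11}$, and those on $V_{4,6}$ with $\Theta_1$ and without $\Gamma$.

In the other cases, \eqref{eq:master}, with $\square_n$ and the functions $\psi$ found above, gives the stated number as an upper bound. For $V_{3,4}(\Theta_1)$ we order with $y$ first, and $\square$ has vertices $(0,0)$, $(3,0)$, $(0,\frac53)$. Assign to $\Phi$ the triple consisting of the order at $t=0$ of its leading coefficient and its leading exponents. This is a valuation. Every vertex of the polytope
\[
\{(k,i,j)\mid(i,j)\in\square,\ \psi\leqslant k\leqslant q-ai-bj\}
\]
is the value of $g\in R_1$ or the normalized exponent of a monomial in $R$. So the bound is attained.
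\end{proof}

\begin{lemma}
The only isomorphisms between the listed threefolds are those stated in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
The entries with monomial conditions, $\PP^1\times\PP^2$ and the two singular quadrics are toric. Two of them of the same degree are distinguished by the lattice lengths of the edges of their polytopes.

In the other entries $V(\mathcal C)$, some $\Sigma_w$ is not a chain with $E^0$ at one end. This is impossible on a toric threefold, where the projection to $T_0$ would be equivariant and the exceptional divisor $D_{01}$ invariant. These entries are singular, so they also differ from the smooth quadric. It remains to compare them with each other.

Let $s$ be the largest integer such that $R_1$ contains a string $\Phi,\xi\Phi,\dots,\xi^s\Phi$, with $\xi$ a nonconstant rational function. The two non-toric threefolds $V_{1,3}(C)$ have $s\leqslant6$, and their class groups have ranks $2$ and $3$. In all other cases, the elements of $R_1$ have degree $\leqslant4$ in $y,z$, so a string with $s\geqslant5$ has $\xi\in\CC(t)$. By leading terms, the longest strings span the space of monomials $t^k\in R_1$, and $8\leqslant s\leqslant12$.

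So $X$ determines the pencil and the line $\CC(t)\,\partial_t\wedge\partial_y\wedge\partial_z$. It then determines $\CC(t)[y,z]$, as the ring of functions regular along the horizontal divisors of $X$ on which this trivector does not vanish. The elements of this ring with poles at most $n$ times a fiber along the vertical divisors of $X$ form a graded ring. Its $\operatorname{Proj}$ is an invariant of $X$.

If $\Gamma$ is present, this invariant is the hypersurface $x_0w=g$, which determines $g$ up to a change of coordinates. Conversely, isomorphic cubics in a family differ by a scaling, which preserves $\Theta_n$. For $V_{2,4}(\Theta_1)$ and $V_{3,5}(E_{111},\Theta_1)$ the invariant is $V$. So an isomorphism preserves the zeros of $\ell$ and the fiber containing $E_{111}$, and the two members of each pair differ.

The degree and $s$ distinguish all remaining cases but three. These are $V_{4,6}(E_{111},E'_{111},\Theta_1)$, $V_{4,6}(E_{122},\Theta_1)$ and $V_{2,4}(D_{10},D'_{11})$. Their pencils have two, one and no reducible members, respectively.
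\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
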